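# Bidding games with private budgets: optimal mixed strategies, and a value only under common knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mean-payoff poorman bidding games in which both players have private, possibly correlated, budgets. We determine what each player can guarantee with mixed strategies on every strongly connected graph, under both first-price and all-pay bidding. We then prove that, unless all cycles have the same mean, the game has a value *if and only if the budgets are common knowledge*. We also characterize when an informed player should reveal the budget, and we give an approximation algorithm for arbitrary graphs.

## 1. Introduction

### The model

A token moves on a finite vertex-weighted digraph $G$ in which every vertex has a successor. A pair of types $(i,j)$ is drawn from a known prior $\mu$ on a finite set $I\times J$, and every type has positive probability. Max learns $i$ and has budget $B_i>0$. Min learns $j$ and has budget $C_j>0$.

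In each round the players simultaneously submit affordable bids. The higher bidder moves the token, with ties going to Min. Under *first-price* bidding the winner pays the bid to the bank. Under *all-pay* bidding both players do. Bids and token moves are public. Min pays Max the liminf of the average weight visited.

A strategy is a Borel function of the player's type, a private random seed, and the history. It is *pure* if it ignores the seed. Write
$$\underline V=\sup_{\rm Max}\inf_{\rm Min}\mathbb E[\text{payoff}],\qquad \overline V=\inf_{\rm Min}\sup_{\rm Max}\mathbb E[\text{payoff}].$$
Restricting the outer player to pure strategies gives $\underline V^{\rm pure}\le\underline V\le\overline V\le\overline V^{\rm pure}$. The game *has a value* if $\underline V=\overline V$.

Except in Theorem 4, $G$ is strongly connected. If all cycles have the same mean, the payoff is constant. We exclude this case and normalize the least and greatest cycle means to $0$ and $1$.

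### Previous results

Let $g(p)$ be the mean-payoff value of the random-turn game on $G$ in which Max moves with probability $p$. Put $h(s)=g(\pi(s))$, where
$$\pi(s)=\frac{s}{1+s}\ \ \text{(first-price)},\qquad \pi(s)=\begin{cases}s/2,&s\le1\\ 1-1/(2s),&s\ge1\end{cases}\ \ \text{(all-pay)}.$$
With known budgets the value is $h(B/C)$. This is due to Avni, Henzinger and Ibsen-Jensen [2] for first-price bidding, and to Avni, Jecker and Žikelić [4] for all-pay bidding.

Avni, Jecker and Žikelić [5] introduced private budgets. To my knowledge their results are the best available. For mean-payoff poorman games they treat one-sided information and pure strategies. They determine the uninformed player's guarantee on strongly connected graphs. They determine the informed player's guarantee under first-price bidding on a single graph, the two-vertex *bowtie*, where $g(p)=p$. They show by an example that the two guarantees can differ. They leave three problems open: optimal mixed strategies, the informed player on other strongly connected graphs, and general graphs.

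In classical repeated games with one-sided information, a value exists in mixed strategies [1]. Castellon Koltun, Lehrer and Solan [6] extend the classical maxmin formula to tail-measurable payoffs and give examples without a value. Their theorem does not apply here, since early bids permanently change what a player can afford.

### New results

All results hold for both mechanisms unless stated otherwise.

A **schedule** is a right-continuous step function $s:[0,\infty)\to[0,\infty)$ with finitely many steps. Think of $s(y)$ as the rate at which Max matches Min's spending once she has spent $y$. A **plan** $P$ assigns to each type $i$ a finitely supported distribution on schedules with $\int_0^\infty s\le B_i$.

In the **offer game**, Max commits to a plan and a schedule is drawn. Min watches it unfold, stops at some $\tau<C_j$, and pays $h(s(\tau))$. Put
$$u_j(P)=\min_{\tau<C_j}\mathbb E\big[h(s(\tau))\mid j\big].$$
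Here $\tau$ ranges over stopping rules, meaning that $\{\tau\le y\}$ depends only on $s|_{[0,y]}$. This is a stopping problem on a finite tree, so randomized rules do not help. The *guarantee* of $P$ is $\sum_j\mu(j)u_j(P)$.

Plans for Min are defined symmetrically. Her schedules $r$ satisfy $\int r\le C_j$, and Max stops at some $x<B_i$ and receives $h(1/r(x))$.

**Theorem 1 (optimal mixed strategies).** For every strongly connected graph and every prior,
$$\underline V=\sup_P\sum_j\mu(j)\,u_j(P).$$
Each plan yields an explicit bidding strategy that achieves its guarantee up to any $\varepsilon>0$. Under first-price bidding, $\underline V^{\rm pure}$ is the same supremum over plans with one schedule per type. The symmetric statements hold for $\overline V$ and $\overline V^{\rm pure}$.

Join $i$ to $j$ when $\mu(i,j)>0$. The budgets are **common knowledge** if $B_i$ and $C_j$ are each constant on every connected component of this bipartite graph. For independent types, this means that both budgets are deterministic.

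**Theorem 2 (existence of the value).** The game has a value in mixed strategies if and only if the budgets are common knowledge.

So any real uncertainty about a budget, even on one side only, destroys the value on every nontrivial strongly connected graph.

**Theorem 3 (explicit solutions, concealment, randomization).**

(a) Suppose the types are independent and $h$ is concave, as it is for the bowtie. Let $\rho$ be the derivative of the least concave majorant on $[0,\infty)$ of the distribution function of Min's budget. Then
$$\underline V=\sum_i\mu(i)\max\Big\{\int_0^\infty h(s(y))\rho(y)\,dy\ :\ s\ge0,\ \int_0^\infty s\le B_i\Big\}.$$
Under first-price bidding this also equals $\underline V^{\rm pure}$.

(b) Suppose Min has one type. Revealing his budget guarantees Max $\mathbb E\,h(B/C)$. This is optimal for all distributions of $B$ if and only if $h$ is concave. Concavity fails on a three-vertex graph.

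(c) There is a first-price game in which Max has one type and $\underline V>\underline V^{\rm pure}$.

Thus the revealing strategy of [5] is not optimal on all graphs, and randomization can beat the optimal pure strategy of the uninformed player.

For an arbitrary graph, with a given initial vertex, the values can jump as the budgets vary. Let $\underline V_\delta$ and $\overline V_\delta$ be the values with budgets $(B_i+\delta,\,C_j-\delta)$. Both are nondecreasing in $\delta$.

**Theorem 4 (arbitrary graphs).** There is an algorithm that takes a game with rational data on any graph, and a rational $\varepsilon>0$ smaller than all budgets, and outputs $A$ with
$$\underline V_{-\varepsilon}-\varepsilon\le A\le\underline V_{\varepsilon}+\varepsilon.$$
The same holds for $\overline V$.

For all-pay bidding, approximation was known for acyclic graphs with known budgets [3].

Theorems 1–3 settle the first two problems of [5]. Theorem 4 answers the third only in the sense of approximation, and I make no claim about efficiency. Pure strategies under all-pay bidding are not treated.

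## 2. Two tools

For $0<p<1$ we use two standard facts. First, the random-turn game has optimal positional strategies [9]. Second, by strong connectivity there is a potential $\phi$ with
$$g(p)+\phi(v)=w(v)+p\max_{v\to u}\phi(u)+(1-p)\min_{v\to u}\phi(u),$$
where $w$ is the weight function (see [2, 7]).

Let $S(v)=\max_{v\to u}\phi(u)-\min_{v\to u}\phi(u)$. Suppose Max always moves to a successor maximizing $\phi$. Let $\chi_t$ indicate that he moves in round $t$, and write $S_t=S(v_t)$. Then
$$w(v_t)-g(p)\ \ge\ \phi(v_t)-\phi(v_{t+1})+S_t(\chi_t-p).\tag{1}$$

**Lemma 5.** The function $f(p)=h(p/(1-p))$ extends to a Lipschitz function on $[0,1]$ with $f(0)=0$ and $f(1)=1$. A Lipschitz constant $L$ is computable. On each compact subinterval of $(0,1)$, the difference quotients of $f$ are bounded below by a positive constant.

*Proof.* The map $p\mapsto\pi(p/(1-p))$ is an increasing bi-Lipschitz bijection of $[0,1]$, so it suffices to treat $g$.

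For a pair of positional strategies, the payoff is a bounded rational function of $p\in(0,1)$. It therefore has no pole in $[0,1]$. The function $g$ is a max-min of finitely many such functions. Hence it has finitely many rational pieces and a computable Lipschitz constant. As $p\to1$, Max can keep the token circling a best cycle for a fraction of time tending to $1$, so $g(1)=1$. Similarly $g(0)=0$.

Fix $p\in(0,1)$ and its potential. The set $U=\{v:S(v)>0\}$ is nonempty, since otherwise every cycle would have mean $g(p)$. Outside $U$ all successors maximize $\phi$, so Max may move along a shortest path to $U$. Use this strategy with a coin of bias $p'>p$. If $G$ has $n$ vertices, then $U$ is almost surely visited with frequency at least $p^n/n$. By (1),
$$g(p')\ge g(p)+(p'-p)\,\frac{p^n}{n}\min_U S.$$
So the right derivative of $g$ is positive throughout $(0,1)$. By symmetry, so is the left derivative. Since there are finitely many rational pieces, the lower bound on compact intervals follows. ∎

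The next lemma is the full-information theorem in a form that assumes nothing about the opponent's actual budget. Its proof adapts the budget-based strategies of [4].

**Lemma 6 (wallet $b$ against $c$).** Let $b\ge0$ and $c,\varepsilon>0$. Max has a strategy, pure under first-price bidding, that can be started at any history and has the following properties. Payments are counted from its start.

1. While Min has paid at most $c$, Max's past payments plus his current bid are at most $b$.
2. Almost surely, if Min's total payment is at most $c$, the liminf average weight is at least $h(b/c)-\varepsilon$.

Symmetrically, for $b>0$, Min has a strategy that stays within $c$ while Max has paid at most $b$. If he never pays more, it almost surely keeps the limsup average at most $h(b/c)+\varepsilon$.

*Proof.* If $b=0$, Max bids $0$. Otherwise choose $0<s<b/c$ with $h(s)\ge h(b/c)-\varepsilon/2$, and use the potential for $p=\pi(s)$. Let $X_t,Y_t$ be the payments of Max and Min before round $t$, and put
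$$z_t=b-sc+sY_t-X_t.$$
Max bids $\alpha S_tz_t\xi_t$, where $\alpha>0$ is small. Under first-price bidding, $\xi_t=1$. Under all-pay bidding the $\xi_t$ are independent: each is uniform on $[0,1]$ with probability $\min(s,1)$, and is $0$ otherwise.

We have $z_{t+1}\ge z_t(1+\alpha S_t\Delta_t)$, where $\Delta_t$ is as follows.

* *First-price.* Here $\Delta_t=s(1-\chi_t)-\chi_t$. With $\lambda=1/(1+s)$, we have $\chi_t-p+\lambda\Delta_t=0$.
* *All-pay.* Here $\Delta_t=s\zeta_t-\xi_t$, where $\zeta_t$ is Min's bid divided by $\alpha S_tz_t$ and truncated at $1$. Set $\zeta_t=1$ if $S_t=0$. With $\lambda=\min(1,1/s)$, conditionally on the past and on Min's bid,
$$\mathbb E[\chi_t-p+\lambda\Delta_t]\ge\lambda s(1-\zeta_t)-p+\lambda s\zeta_t-\lambda^2s/2=0.$$

Choose $\alpha$ so that $|\alpha S_t\Delta_t|\le\alpha\max S\cdot\max(1,s)\le1/2$. Then $z_t>0$ and the bid is at most $z_t$. While $Y_t\le c$ we have $X_t+z_t\le b$, which proves property 1.

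If $Y_t\le c$ for all $t$, then $\log z_t$ is bounded above. The inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ gives
$$\limsup_N\frac1N\sum_{t<N}S_t\Delta_t\le O(\alpha).$$
The strong law for bounded martingale differences gives, almost surely,
$$\liminf_N\frac1N\sum_{t<N}S_t(\chi_t-p+\lambda\Delta_t)\ge0.$$
By (1), the payoff is at least $g(p)-O(\alpha)$. This proves property 2.

The tie rule was not used. Since $\pi(1/s)=1-\pi(s)$, exchanging the players and replacing $w$ by $1-w$ gives Min's version. ∎

## 3. Proof of Theorem 1

We first record a **rescaling** of plans. Suppose $\lambda\ge1$, $B_i'\ge B_i/\lambda$ and $C_j'\le\lambda C_j$ for all types. Replace each schedule $s$ of a plan $P$ by $y\mapsto\lambda^{-2}s(y/\lambda)$. This gives a plan $P'$ for the budgets $B'$. A stopping rule $\tau'<C'_j$ against $P'$ corresponds to the rule $\tau'/\lambda<C_j$ against $P$. Since $h$ is $(L/4)$-Lipschitz as a function of $\log s$,
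$$u_j(P';C_j')\ \ge\ u_j(P;C_j)-L\log\lambda.\tag{2}$$
The second argument of $u_j$ displays Min's budget.

For a bidding strategy $\sigma$ of Max, let $u_j(\sigma)$ be the infimum of $\mathbb E[\text{payoff}\mid j]$ over Min's strategies.

### From plans to strategies

This direction extends the wallet construction of [5].

**Proposition 7.** For every plan $P$ and every $\varepsilon>0$, there is a strategy $\sigma$ with $u_j(\sigma)\ge u_j(P)-\varepsilon$ for all $j$.

*Proof.* Choose $0=y_0<\dots<y_N=\max_jC_j$ so that every schedule of $P$ takes a constant value $s_k$ on $[y_k,y_{k+1})$. Max privately draws his schedule. The play is in *phase* $k$ while Min's total payment lies in $(y_k,y_{k+1}]$, with payment $0$ included in phase $0$. On entering phase $k$, Max starts the strategy of Lemma 6 with wallet $s_k(y_{k+1}-y_k)$ against $y_{k+1}-y_k$. All his bids are affordable.

Let $\kappa$ be the last phase entered. Then $y_\kappa<C_j$, and the payoff is almost surely at least $h(s_\kappa)-\varepsilon$.

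Fix $j$, Min's seed, and the seeds of the wallet strategies. Given $j$, these seeds are independent of the schedule. Whether Min's payment ever exceeds $y_{k+1}$ now depends only on $s_0,\dots,s_k$. So $y_\kappa$ is a stopping rule, and $\mathbb E[h(s_\kappa)\mid j]\ge u_j(P)$. ∎

### From strategies to plans

Min will test Max at various rates. At each test he either pays, or eventually shows that he is very unlikely ever to pay. Waiting until no more information is forthcoming is a classical idea [1]. The difficulty here is that Max may withdraw a concession as soon as Min changes the rate. We therefore charge each concession to payments he has *already* made.

**Proposition 8.** Given $0<b_0\le T$ and $\varepsilon>0$, one can compute a finite set $\mathcal S$ of schedules with the following property. For every prior with budgets in $[b_0,T]$ and every strategy $\sigma$, some plan $P$ using only $\mathcal S$ satisfies $u_j(P)\ge u_j(\sigma)-\varepsilon$ for all $j$.

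*Proof.* Fix a large integer $m$ and small $\eta,\theta>0$. For an integer $z$, put $r(z)=\max(z,0)/m^2$.

**The probe.** We define a pure strategy for Min that ignores her type and, for now, her budget. Extend $\sigma$ by zero bids to any histories on which it is undefined. Probabilities refer to Max playing $\sigma$, with $i$ drawn from its marginal distribution.

Min keeps an integer counter $z$, initially $0$, and runs successive *trials*. Each trial ends in a *fight* or a *yield*. If $r(z)=0$, the trial is a fight at once. Otherwise she starts her strategy from Lemma 6, with her wallet $\eta$ against his $r(z)\eta$ and accuracy $1/m$. The trial ends at the first of the following events.

* **Fight:** Max's payment in this trial exceeds $r(z)\eta$.
* **Yield:** no fight has occurred, and the conditional probability of a future fight is below $\theta$. This probability is conditioned on the public history and computed as if Min continued the current wallet strategy indefinitely.

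A fight increases $z$ by $1$. A yield decreases $z$ by $m$.

Borel versions of the conditional probabilities are chosen trial by trial. By Lévy's zero–one law, they tend to $0$ almost surely on the event that no fight ever occurs. So every trial ends almost surely. Each trial costs Min at most $\eta$.

**Accounting.** Let $z_k$ be the counter during the trial that ends in the $k$-th yield. Put $\Psi(z)=\eta\sum_{a<z}r(a)$. Between trials,
$$\text{Max's total payment}\ \ge\ \Psi(z)+\sum_{\text{yields }k\text{ so far}}m\eta\,r(z_k-m).\tag{3}$$
Indeed, a fight costs him at least $\eta r(z)=\Psi(z+1)-\Psi(z)$. A yield lowers $\Psi$ by at least $m\eta\,r(z-m)$.

For $z\ge0$ we have $\Psi(z)=\eta z(z-1)/(2m^2)$. Hence (3) gives
$$z\le Z:=1+m\sqrt{2T/\eta}.$$
In particular, yields keep occurring. Run the probe until there have been $N=\lceil T/D\rceil$ yields, where $D=(m+1)\eta$.

Define a schedule that equals
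$$s_k=\frac m{m+1}\,r(z_k-m)$$
on $[(k-1)D,kD)$ for $k\le N$, and equals $0$ afterwards. By (3), its integral is at most $B_i$. Its law given $i$ therefore defines a plan $P$. The possible schedules lie in a finite set determined by $m,\eta,T$.

Up to and including the $k$-th yield there are exactly $z_k+(m+1)(k-1)+1$ trials. Their wallets total at most
$$(k-1)D+\beta,\qquad\text{where }\beta=\eta(Z+1).\tag{4}$$
For fixed $m$, we have $\beta\to0$ as $\eta\to0$. Assume $\beta<b_0$.

**Min's reply.** Take an optimal stopping rule for type $j$ against $P$ with budget $C_j-\beta$. In the bidding game, type $j$ runs the probe and learns $s_k$ at the $k$-th yield. If the rule stops at $s_k$, she does not end that trial. She continues its wallet strategy, and switches to zero bids if a fight ever occurs. Since $(k-1)D<C_j-\beta$, bound (4) shows that her bids are affordable.

Her decision depends only on the public history at the yield. So the probability of a subsequent fight is at most $\theta$ when $i$ has its marginal distribution. Given $j$, it is at most $\theta/\mu(j)$, because $\mu(i\mid j)\le\mu(i)/\mu(j)$.

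If no fight occurs, the payoff is almost surely at most $h(r(z_k))+1/m$. We have $1+r(z_k)\le(1+1/m)(1+s_k)$, so Lemma 5 gives $h(r(z_k))\le h(s_k)+L/m$. Therefore
$$u_j(\sigma)\le u_j(P;C_j-\beta)+\frac{L+1}{m}+\frac{\theta}{\mu(j)}.$$
Finally, rescale $P$ by (2) with $\lambda=b_0/(b_0-\beta)$. Choose $m$ large, then $\eta$ and $\theta$ small. The resulting set of schedules does not depend on $\theta$, $\mu$ or $\sigma$. ∎

Propositions 7 and 8 give the formula for $\underline V$. Under first-price bidding, both constructions preserve purity. Both use the bidding rules only through Lemma 6, so they apply with the players exchanged. This proves Theorem 1. ∎

By (2), $\underline V$ and $\overline V$ are continuous in the budgets. So the arbitrarily small extra budget allowed in the definitions of [5] makes no difference here.

## 4. Proof of Theorem 2

Both $\underline V$ and $\overline V$ are weighted averages of their values on the components of the type graph. We may therefore assume that this graph is connected. If the budgets are constant, Lemma 6 gives the value $h(B/C)$.

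Conversely, suppose $\underline V=\overline V=\nu$. Lemma 6 gives
$$0<h(\min B/\max C)\le\nu\le h(\max B/\min C)<1.$$
Write $\nu=f(p^*)$, with $0<p^*<1$.

Call budgets **balanced** if, for every $\varepsilon>0$, Max has a plan guaranteeing at least $\nu-\varepsilon$ against *each* type of Min, and Min has a plan conceding at most $\nu+\varepsilon$ to *each* type of Max. By Theorem 1, a game with balanced budgets has value $\nu$.

The key lemma says that near-optimal plans must begin by spending at one common rate, regardless of type.

**Lemma 9.** Suppose the game with budgets $(B,C)$ has value $\nu$. Let $t_0$ be half the smallest budget. Then the budgets $\big(B_i-p^*t_0,\ C_j-(1-p^*)t_0\big)$, with the same prior, are balanced.

*Proof.* Take $\varepsilon$-optimal plans for both players. Draw $(i,j)$, and then draw the two schedules independently given the types. Below, $o(1)$ refers to $\varepsilon\to0$, and constants do not depend on the plans. Put $T=\max B+\max C$.

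**A common clock.** Reparametrize each schedule by the total spending $t$ of both players along it. Let $p_t$ be Max's share of the spending rate along his own schedule, so that $p=s/(1+s)$. Let $q_t$ be Max's share along Min's schedule. Set
$$X_t=\int_0^tp,\qquad X'_t=\int_0^tq,\qquad d_t=X'_t-X_t.$$
The rules of the two offer games become:

* always $X_t\le B_i$ and $t-X'_t\le C_j$;
* Min may stop Max's schedule at $t$ if $t-X_t<C_j$, and she pays $f(p_t)$;
* Max may stop Min's schedule at $t$ if $X'_t<B_i$, and he receives $f(q_t)$.

Every type may stop at any time $t\le t_0$.

For $t\le t_0$, condition on both schedules up to time $t$. This gives a posterior $\mu_t$ on types. Given the types, the two continuations are still independent, and the law of each depends only on its owner's type. So they are plans for the prior $\mu_t$, with respective budgets
$$(B-X_t,\ C-t+X_t)\qquad\text{and}\qquad(B-X'_t,\ C-t+X'_t).\tag{5}$$
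All these budgets are at least $t_0$.

Let $M_t$ be the guarantee of Max's continuation, and let $N_t$ be the amount conceded by Min's continuation. Put $D_t=N_t-M_t$. We prove four estimates.

**(i) $\mathbb ED_t\le2\varepsilon$.**

Against Max's plan, Min can privately draw her own schedule, wait until $t$, and then reply optimally. Hence $\mathbb EM_t\ge\nu-\varepsilon$. Symmetrically, $\mathbb EN_t\le\nu+\varepsilon$.

**(ii) $D_t\ge-(L/t_0)\,d_t^+$.**

By Theorem 1, $M_t$ is at most the lower value for the first budgets in (5). Likewise $N_t$ is at least the upper value, and hence the lower value, for the second budgets. Compare the two lower values using (2) with $\lambda=1+d_t^+/t_0$.

**(iii) $D_t^+\ge c\,(q_t-p_t)^+$ for a constant $c>0$.**

Put $a=t_0/T$. Before spending a further $t_0$, Min must meet a rate at most $\max B/t_0$, which corresponds to a share at most $1-a$. She may also stop immediately. Together with the symmetric argument, this gives
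$$M_t\le f(\min(p_t,1-a)),\qquad N_t\ge f(\max(q_t,a)).$$
Suppose $q_t>p_t$. The interval between these two arguments has length at least $q_t-p_t$ and meets $[a,1-a]$. Its intersection with $[a/2,1-a/2]$ therefore has length at least $(a/2)(q_t-p_t)$. Now apply Lemma 5.

**(iv) If $d_t<0$, then $D_t\ge\omega(|d_t|/T)$,** where $\omega(x)=\min_{0\le p\le1-x}[f(p+x)-f(p)]$.

The function $\omega$ is nondecreasing, and positive for $x>0$. We have $d_T\ge T-C_j-B_i\ge0$. So there is a first time $\tau\in[t,T)$ with $q_\tau-p_\tau\ge|d_t|/T$. At that time $d_\tau<0$, whence
$$X'_\tau<X_\tau\le B_i,\qquad \tau-X_\tau<\tau-X'_\tau\le C_j.$$
So both players may stop at $\tau$. Each can implement $\tau$ by privately drawing his or her own schedule. Thus $D_t$ is at least the conditional expectation of $f(q_\tau)-f(p_\tau)$, which proves (iv).

**The two schedules agree.** Let $\Phi(t)=\mathbb E\int_0^t(q-p)^+$. By (i) and (ii),
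$$\mathbb ED_t^+=\mathbb ED_t+\mathbb ED_t^-\le2\varepsilon+(L/t_0)\Phi(t).$$
By (iii), $c\,\Phi'(t)\le2\varepsilon+(L/t_0)\Phi(t)$ almost everywhere. Grönwall's inequality gives $\Phi(t_0)=O(\varepsilon)$, and hence $\mathbb ED_{t_0}^+=O(\varepsilon)$. By (iv), the bounded variable $d_{t_0}^-$ tends to $0$ in probability. Writing $\|\cdot\|$ for the norm of $L^1[0,t_0]$, we obtain
$$\mathbb E\|p-q\|=2\Phi(t_0)-\mathbb Ed_{t_0}=o(1).$$

**They agree with a constant.** Take mutually independent schedules $p^i,q^j$, one for each type. We have shown that $\mathbb E\|p^i-q^j\|=o(1)$ whenever $\mu(i,j)>0$. By connectivity and the triangle inequality, this holds for all pairs.

Fix $j_0$ and let $\bar p=\mathbb Eq^{j_0}$, a deterministic function. Independence and Jensen's inequality give $\mathbb E\|p^i-\bar p\|=o(1)$ for all $i$. Hence also $\mathbb E\|q^j-\bar p\|=o(1)$ for all $j$.

For each $t\le t_0$ we have $\mathbb Ef(p_t)\ge\nu-\varepsilon$ and $\mathbb Ef(q_t)\le\nu+\varepsilon$. Since $f$ is Lipschitz, $\|f(\bar p)-\nu\|=o(1)$. Since $f^{-1}$ is continuous,
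$$\mathbb E\|p^i-p^*\|=o(1),\qquad\mathbb E\|q^j-p^*\|=o(1)\qquad\text{for all }i,j.\tag{6}$$

**Conclusion.** Let $P$ be Max's plan. By (6), stopping at a uniformly random time in $[0,t_0]$ shows that $u_j(P)\le\nu+o(1)$ for each $j$. The average of these numbers is at least $\nu-\varepsilon$. So $u_j(P)\ge\nu-o(1)$ for each $j$.

Let $(B',C')$ be the budgets in the statement, and fix a small $\delta>0$. Define a plan $P'$ as follows. Draw a schedule from $P$. If $|X_{t_0}-p^*t_0|\le\delta$, use its continuation after time $t_0$. Otherwise use the zero schedule. By (6), the second case has probability $o(1)$.

The plan $P'$ is affordable with budgets $B'+\delta$. In the first case, type $j$ facing $P$ has at least $C'_j-\delta$ left at time $t_0$. She can then copy any stopping rule against $P'$ that uses this budget. Hence $u_j(P';C'_j-\delta)\ge\nu-o(1)$.

Rescale by (2), and let $\varepsilon\to0$ and then $\delta\to0$. This gives Max's half of balancedness. Min's half is symmetric. ∎

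We now iterate Lemma 9. It yields decreasing balanced budgets $(B^n,C^n)$. The step lengths are summable, and each is half the current smallest budget. So the smallest budget tends to $0$.

Let $I_0,J_0$ be the sets of types whose budgets tend to $0$, and let $I_1,J_1$ be their complements. Then $I_0\cup J_0\neq\emptyset$. Put $\mu_{ab}=\mu(I_a\times J_b)$. Let $\underline W\le\overline W$ be the lower and upper values for the prior conditioned on $I_1\times J_1$, with the limiting budgets. If $\mu_{11}=0$, set both to $0$. We claim that
$$(\mu_{01}+\mu_{11})\,\nu\le\mu_{11}\underline W.\tag{7}$$

Fix a small $\kappa>0$, and take $n$ so large that $B_i^n\le\kappa^2$ on $I_0$. Take a plan guaranteeing $\nu-\kappa$ against every type. A type $j\in J_1$ can reply as follows. She stops at the first $y<\kappa$ with $s(y)\le\kappa$. Such a $y$ exists whenever $i\in I_0$. If there is none, she uses a best reply to the shifted plan $s(\kappa+\cdot)$ under the prior conditioned on $I_1\times J_1$.

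An early stop costs her at most $h(\kappa)$, and $h\ge0$. Therefore
$$(\mu_{01}+\mu_{11})(\nu-\kappa)\le h(\kappa)+\mu_{11}\underline W_{n,\kappa},$$
where $\underline W_{n,\kappa}$ is the lower value for the conditioned prior with budgets $(B^n,C^n-\kappa)$. Letting $n\to\infty$ and then $\kappa\to0$ proves (7).

Symmetrically, $(\mu_{10}+\mu_{11})(1-\nu)\le\mu_{11}(1-\overline W)$. Adding this to (7) gives
$$\mu_{01}\,\nu+\mu_{10}(1-\nu)\le\mu_{11}(\underline W-\overline W)\le0.$$
So $\mu_{01}=\mu_{10}=0$. By connectivity, $I_0=I$ and $J_0=J$.

At each step, all of Max's budgets were reduced by the same amount. They all tend to $0$, so they were equal at the start. The same holds for Min's budgets. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

**(a)** Let $F$ be the distribution function of Min's budget $C$, and let $\hat F$ be its least concave majorant. Since $\hat F\ge F$ and $\hat F$ has no atoms, the quantile coupling gives a random $\tau$ with density $\rho$ such that $\tau<C$ almost surely. Min can sample $\tau$ from her type, independently of Max's schedule. So every plan guarantees at most $\mathbb E\int h(s)\rho$, which is at most the stated expression.

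For the converse, consider the maximization for one type $i$. By Jensen's inequality, averaging $s$ over each linear piece of $\hat F$ in $[0,\max C]$ does not decrease the objective. So a maximizer exists. Since $\rho$ is nonincreasing, rearranging $s$ in decreasing order does not decrease the objective either. Rearranging and then averaging gives a maximizer that is nonincreasing and constant on each piece.

Let each type use such a schedule. Min then pays at least $h(s(C-))$, where $s(C-)$ is the left limit. The functions $F$ and $\hat F$ agree at the endpoints of the pieces. So the expectation of $h(s(C-))$ over $C$ is $\int h(s)\rho$. This plan has one schedule per type, which also gives the claim about pure strategies.

*The bowtie.* Under first-price bidding, the maximizer is
$$s(y)=\big(\lambda_i\sqrt{\rho(y)}-1\big)^+,$$
with $\lambda_i$ determined by $\int s=B_i$. For example, let $B=1$ and let $C$ be uniform on $\{1,2\}$. Part (a) and its mirror image give $(\underline V,\overline V)=(1/3,\,5/12)$ under first-price bidding, and $(1/4,\,3/8)$ under all-pay bidding.

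**(b)** Normalize $C=1$. Constant schedules guarantee $\mathbb E\,h(B)$. If $h$ is concave, this is optimal by (a) and Jensen's inequality.

If $h$ is not concave, there are $a,b>0$ and $t\in(0,1)$ with
$$\gamma:=t\,h(a)+(1-t)h(b)-h(ta+(1-t)b)>0.$$
By continuity and Lemma 5, we may assume that $h'(a)$ exists and is positive. For small $\varepsilon$, define $a'=a+O(\varepsilon)$ by
$$(1-\varepsilon)h(a')+\varepsilon h(b)=h(a).$$
Give Max the budget $ta+(1-t)a'$ with probability $1-\varepsilon$, and the budget $ta+(1-t)b$ with probability $\varepsilon$. Both types offer $a$ on $[0,t)$. On $[t,1)$ they offer $a'$ and $b$ respectively. This plan guarantees $h(a)$, whereas a first-order expansion gives
$$\mathbb E\,h(B)=h(a)-\varepsilon\gamma+o(\varepsilon)<h(a).$$
The plan has one schedule per type, so under first-price bidding a pure strategy already beats revelation.

For an example, take vertices $0,1,2$ and edges $v\to0$ and $v\to\min(v+1,2)$. Give vertex $2$ weight $1$ and the others weight $0$. Then $g(p)=p^2$, so $h$ is strictly convex near $0$.

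**(c)** For convenience we use weights in $[0,4]$. Let $H$ equal $0$ on $[0,1.9]$, $2$ on $[2,2.9]$, $3$ on $[3,3.9]$, and $4$ on $[4,\infty]$, with linear interpolation in between. Let $B=7$. Let $C=2$ with probability $2/3$, and $C=3$ otherwise. First consider the offer game with $H$ in place of $h$.

Suppose Max chooses with equal probabilities between the schedules $(3,4,0)$ and $(3,2,2)$ on three unit intervals. The type with budget $2$ pays $3$ in expectation. The other type pays at least $1$. So Max guarantees $7/3$.

For a single schedule, let $s_1\ge s_2$ be its minima on $[0,2)$ and $[0,3)$. Then $2s_1+s_2\le7$, and the guarantee is $\frac23H(s_1)+\frac13H(s_2)$. If $s_1\le2.9$, this is at most $2$. Otherwise $s_1\le3.5$ and $s_2\le1.2$, and it is again at most $2$.

It remains to approximate $H$ by a graph. Take the vertex set $\{0,1\}^n$, where a move drops the oldest bit and appends a new one. Give a word with $k$ ones the weight $H(k/(n-k))$. In the random-turn game it is optimal for Max to append $1$ and for Min to append $0$. So $g$ is the $n$-th Bernstein polynomial of the continuous function $H(p/(1-p))$. Hence $h\to H$ uniformly. The guarantee of any plan changes by at most $\|h-H\|_\infty$, so Theorem 1 gives $\underline V>\underline V^{\rm pure}$ for large $n$. ∎

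## 6. Proof of Theorem 4

Normalize the weights to $[0,1]$. Let $G$ have $n$ vertices, and let $T=\max B+\max C$. For each vertex outside the bottom strongly connected components, fix an *exit move* along a shortest path to those components.

We introduce a reserve price that drives the token into a bottom component at negligible cost. Geometrically increasing bids go back to Lazarus et al. [8], and rounding of bids is used in [3].

### An auxiliary game

For a large integer $K$, put
$$e=TK^{-n},\qquad\theta=2T/\sqrt K.$$
Let $\kappa=1$ under first-price bidding, and $\kappa=2/K$ under all-pay bidding.

The game $\Gamma^*$ has budgets $(B,C)$. It begins with an *opening*, which lasts while the token is outside the bottom components. Round $t$ of the opening proceeds as follows.

1. The *level* is $\ell_t=eK^k$, where $k$ is the number of consecutive void rounds (defined in step 3) immediately before round $t$.
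2. Max and Min bid multiples $b^*,c^*$ of $e/K^2$. Chance then announces a reserve $R$, equal to $\ell_t$ with probability $\kappa$ and to $0$ otherwise.
3. The round is *void* if $b^*\le R$ and $c^*<R$. Then nobody wins and the token makes its exit move. Under all-pay bidding the bids are still paid. Other rounds follow the usual rules.

The *charge* of a round is $R$, except that a non-void first-price round has charge $0$. Charges are only recorded, not paid. The game is aborted, with payoff $0$, if the opening lasts $K^{n+1}$ rounds or the total charge exceeds $T/\sqrt K$.

When the token enters a bottom component, both players receive an extra $\theta$, and play continues under the original rules.

**Aborting is unlikely under any strategies.** After $n-1$ consecutive void rounds the opening is over. So all levels, including the one after the last round, are at most $T/K$.

Let $\Sigma=\mathbb E\sum_t\ell_t$, summed over the opening. Call a round *low* if $b^*\le\ell_t$ and $c^*<\ell_t$. In any other round the bank receives at least $\ell_t$, so those rounds contribute at most $T$ to $\Sigma$. A low round is void with probability $\kappa$, and then the level is multiplied by $K$. Hence
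$$\kappa K\ \mathbb E\sum_{t\text{ low}}\ell_t\ \le\ \mathbb E\sum_t\ell_{t+1}\ \le\ \Sigma+T.$$
Since $\kappa K\ge2$, we get $\Sigma\le T+(\Sigma+T)/2$, that is, $\Sigma\le3T$.

The expected length of the opening is therefore at most $3K^n$. The expected total charge is $\kappa\Sigma\le6T/K$ under all-pay bidding, and at most $4T/K$ under first-price bidding. By Markov's inequality, the game is aborted with probability at most $9/\sqrt K$.

### Comparison with the original game

Let $\Gamma_\delta$ be the original game with budgets $(B+\delta,C-\delta)$. Take $K$ so large that $2\theta\le\varepsilon$.

*First coupling.* Take a strategy of Max in $\Gamma^*$ and a strategy of Min in $\Gamma_{2\theta}$. We transfer each to the other game.

* In $\Gamma_{2\theta}$, Max draws $R$ himself and bids $\max(b^*,R)$. He names his intended move if $b^*>R$, and the exit move otherwise.
* In $\Gamma^*$, Min rounds her bid down to the grid.

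After the opening, both players copy their actions unchanged. After an abort, the transferred strategy bids $0$.

Each player can reconstruct the history of the simulated game, so neither transfer depends on the opponent's strategy. The token follows the same path in both games unless $\Gamma^*$ is aborted. Max's additional payments are the charges. Together with the current reserve, they are at most $T/\sqrt K+T/K\le\theta$. The remaining $\theta$ covers his bonus, so all bids are affordable.

*Second coupling.* Take a strategy of Max in $\Gamma_{-2\theta}$ and a strategy of Min in $\Gamma^*$.

* In $\Gamma_{-2\theta}$, Min draws $R$ and bids $\max(c^*,R)$. She names her intended move if $c^*\ge R$, and the exit move otherwise.
* In $\Gamma^*$, Max rounds his bid up to the grid. This costs at most $K^{n+1}e/K^2\le\theta$ in total.

Again all bids are affordable, and the paths agree unless $\Gamma^*$ is aborted.

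Let $V$ denote either the lower or the upper value. The two couplings give
$$V_{-2\theta}-9/\sqrt K\ \le\ V(\Gamma^*)\ \le\ V_{2\theta}+9/\sqrt K.\tag{8}$$

### Reduction to a finite game

The opening has finitely many histories. Each one that is not aborted ends in a strongly connected game with budgets in $[\theta,T+\theta]$.

Fix Max's behavior in the opening. After an opening history $\mathbf h$, the belief of type $j$ about $i$ is proportional to $\mu(i,j)\sigma_i(\mathbf h)$, where $\sigma_i(\mathbf h)$ is the probability that type $i$ acts consistently with $\mathbf h$. This belief does not depend on Min's strategy.

Consequently, Min's best-reply payoff depends on Max's continuation strategies only through the numbers $u_j$ that they guarantee after each $\mathbf h$. If none of these numbers falls by more than $\varepsilon'$, neither does that payoff.

Now replace each continuation game by its offer game, restricted to the finite set of schedules from Proposition 8 with accuracy $\varepsilon'$. A component in which all cycles have the same mean is replaced by that constant. By Propositions 7 and 8, this changes the lower value of $\Gamma^*$ by at most $\varepsilon'$.

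The resulting zero-sum game is finite. Its payoffs are computable from random-turn games, so its value can be computed to any precision by linear programming. Choosing $K$ large and $\varepsilon'$ small in (8) proves the claim for $\underline V$. Using Min's plans in the continuation games proves it for $\overline V$. ∎
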